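# A short proof of edge universality for sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Péché proved that the largest eigenvalues of a sample covariance matrix with symmetric sub-Gaussian entries have the Tracy–Widom limit for every aspect ratio, finite or infinite. We give a short proof that uses no enumeration of paths and no resolvent estimates. The non-Gaussian part of a trace moment is bounded, term by term, using a Gaussian matrix with a sparse perturbation. Rotation invariance shows that this perturbation is too small to move the edge. A second perturbation removes the symmetry assumption.

## 1. Introduction

Let $p=p(N)\ge N$ be any sequence of integers. Let $X$ be an $N\times p$ matrix with independent entries, whose laws may depend on $N,i,j$. Consider these conditions.

- **(A1)** $\mathbb EX_{ij}=0$ and $\mathbb E|X_{ij}|^2=1$. The entries are either all real ($\beta=1$), or all complex with $\mathbb EX_{ij}^2=0$ ($\beta=2$).
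- **(A2)** $\mathbb E|X_{ij}|^{2m}\le(\tau m)^m$ for all $m\ge1$, with $\tau$ fixed.
- **(S)** $X_{ij}$ and $-X_{ij}$ have the same law.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $XX^*$, and put
$$\rho=\sqrt N+\sqrt p,\qquad L=(Np)^{1/6}\rho^{2/3},\qquad \mu_j=L\,(\lambda_j/\rho^2-1).$$

**Theorem 1 (Péché).** *Assume (A1), (A2) and (S). For every fixed $K$, as $N\to\infty$, the vector $(\mu_1,\dots,\mu_K)$ converges in law to the joint Tracy–Widom law of the $K$ largest eigenvalues of the GOE ($\beta=1$) or GUE ($\beta=2$).*

After normalising the variance, the $\mu_j$ are exactly the rescaled eigenvalues of [18]. The statement contains both Theorem 1.3 ($p/N\to\gamma\in[1,\infty)$) and Theorem 1.5 ($p/N\to\infty$) of that paper. The companion case $p\le N$ follows by transposition.

**Theorem 2.** *Theorem 1 holds without (S).*

### Previous work

The Gaussian case is due to Johansson [14], Johnstone [15], Soshnikov [22] and El Karoui [11]. Ramírez, Rider and Virág [20] treat all aspect ratios at once. Universality has been proved in three main ways.

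1. **Counting paths.** Soshnikov [22], building on [21], treated $p-N=O(N^{1/3})$. Péché [18] removed this restriction by classifying the self-intersections of paths and estimating statistics of Dyck paths counted by Narayana numbers. Banerjee [3] gives a refined count for Wigner matrices with non-symmetric entry laws.
2. **Counting diagrams.** Feldheim and Sodin [12] use Chebyshev polynomials and non-backtracking paths. They enumerate diagrams for unimodular entries, extend the count to general entries, and then adapt it to bipartite graphs. This is the simplest earlier proof I know of Theorem 1 for all $p\ge N$.
3. **Resolvents.** Pillai and Yin [19] combine a local Marchenko–Pastur law and rigidity with Green function comparison. This method does not need (S). It reaches $\log p\asymp\log N$ [4] and, for $p\asymp N$, optimal tail conditions [9] and dependent coordinates [8].

Recently Bourgade and Huang [6] characterised the Airy process by loop equations. This gives another route to universality, once those equations are verified for the resolvent of the model.

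### What is new

The main contribution is the proof. Like [18], we show that high trace moments of $X$ are close to the Gaussian ones. This is the step that takes up most of [18] and [12]. Here it is done in Sections 4 and 5, by one argument for all products of traces, both values of $\beta$ and all aspect ratios. Section 3 is a purely Gaussian estimate. Section 6 is the usual passage from traces to eigenvalues. No universality theorem or local law is quoted.

The idea is as follows. Take a variable that is $N(0,B)$ with probability $B^{-2}$ and zero otherwise, where $B$ is large. Its even moments of order at least four are at least those of a standard Gaussian, but its variance is only $1/B$. Adding such variables to a Gaussian matrix therefore accounts for the higher moments of $X$, while barely changing the matrix.

Section 7 proves Theorem 2 and is not needed for Theorem 1. For polynomially growing $p$, removing (S) is known from the resolvent method. I have not seen it stated for arbitrary $p$.

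Comparing trace moments with Gaussian ones to bound norms is an idea of Bandeira and van Handel [2]. Brailovskaya and van Handel [7] reach the Tracy–Widom scale in this way, for entries whose moments are at most the Gaussian ones. Other borrowed ideas are credited where they are used.

## 2. Notation and standard facts

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the positive semidefinite order. Let $G_\beta$ be the Gaussian matrix satisfying (A1), and let $G=G_1$. The letter $\Gamma$ denotes a real standard Gaussian matrix independent of everything else.

The constants $c,C>0$ may change from line to line. They depend only on $\tau$ and on the integer $k$ below, and $N$ is large in terms of these. Note that
$$\sqrt{Np}\,N^{-1/3}\le L\le 2\sqrt{Np}\,N^{-1/3}.\tag{1}$$

The proof of Theorem 1 quotes four results.

**(F1) The Gaussian limit** [20, Theorem 1.4]. Theorem 1 holds for $X=G_\beta$.

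**(F2) The bidiagonal model** [10]. The singular values of $G_\beta$ have the joint law of the $N$ largest eigenvalues of the quadratic form
$$J(v)=2\sum_{i=1}^{2N-1}b_iv_iv_{i+1},\qquad v\in\mathbb R^{2N}.$$
Here the $b_i$ are independent, $b_{2i-1}\sim\chi_{\beta(p-i+1)}/\sqrt\beta$ and $b_{2i}\sim\chi_{\beta(N-i)}/\sqrt\beta$.

**(F3) Gaussian concentration and Chevet's inequality** ([5, Theorem 5.5] and [13, Propositions 10.1 and 10.3]). A 1-Lipschitz function $\varphi$ of a standard Gaussian vector satisfies $\mathbb Ee^{t(\varphi-\mathbb E\varphi)}\le e^{t^2/2}$. For fixed real matrices $A,Y$ and $z>0$,
$$\mathbb P\big(\|A\Gamma Y\|>\|A\|_F\|Y\|+\|A\|\|Y\|_F+z\big)\le \exp\Big(-\frac{z^2}{2\|A\|^2\|Y\|^2}\Big).\tag{2}$$
In particular, $\mathbb E\|\Gamma\|^{2r}\le(C(n+r))^r$ when $\Gamma$ is $n\times n$.

**(F4) Carleman's criterion on the half-line.** A law on $[0,\infty)$ whose moments satisfy $\sum_k m_k^{-1/(2k)}=\infty$ is the only law on $[0,\infty)$ with these moments.

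For an $N\times p$ matrix $A$, put
$$x_j(A)=L\log\big(\lambda_j(AA^*)/\rho^2\big)\in[-\infty,\infty).$$
Fix $k\ge1$. For integers $s_1,\dots,s_k\in[L/2,2L]$, let
$$f(A)=\prod_{i=1}^k\operatorname{Tr}(AA^*/\rho^2)^{s_i}=\prod_{i=1}^k\sum_{j=1}^N e^{s_ix_j(A)/L}.$$

**Proposition 3.** *Under (A1), (A2) and (S), uniformly in the $s_i$,*
$$\mathbb Ef(G_\beta)\le C,\qquad |\mathbb Ef(X)-\mathbb Ef(G_\beta)|\le CN^{-1/3}\log^2N.$$

## 3. An upper bound for the Gaussian spectrum

The following estimate uses the quadratic form method of [20] and [16].

**Lemma 4.** *There is an absolute constant $c_0>0$ such that*
$$\xi=\max_{j\le N}\big(x_j(G_\beta)+2c_0j^{2/3}\big)_+$$
*satisfies $\limsup_N\mathbb Ee^{t\xi}<\infty$ for every $t>0$.*

*Proof.* Use (F2), extending $v$ and $b$ by zeros. Put $h=N^{-1/3}$, $\nabla_i=v_{i+1}-v_i$, $w_i=2v_iv_{i+1}$, $a_i=\mathbb Eb_i$, and
$$Q(v)=\sum_{i\ge1}\big(h^{-2}\nabla_i^2+ih\,v_i^2\big).$$

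*The mean.* We have the identity
$$\rho|v|^2-\sum a_iw_i=\sum a_i\nabla_i^2+\sum(\rho-a_{i-1}-a_i)v_i^2 .$$
Since $c\sqrt m\le\mathbb E\chi_m\le\sqrt m$, we have $a_i\ge c\sqrt N$ for $1\le i\le N$, and $\rho-a_{i-1}-a_i\ge i/(6\sqrt N)$ for $1\le i\le2N$. For $i>N$, the bound $\nabla_i^2\le2v_i^2+2v_{i+1}^2$ lets the second sum control the gradient terms. So, for an absolute $c_1>0$,
$$N^{1/6}\Big(\rho|v|^2-\sum a_iw_i\Big)\ge2c_1Q(v).\tag{3}$$

*The noise.* Define
$$\xi_0=\max_{|v|=1}\Big(N^{1/6}\sum(b_i-a_i)w_i-c_1Q(v)\Big).$$
Cut the positive integers into consecutive blocks $I_0,I_1,\dots$ of a common length $\ell$, and put $\delta=\ell h$. Let $\zeta_m\sqrt\ell$ be the largest absolute partial sum of the $b_i-a_i$ within $I_m$. By (F3) and Doob's inequality, $\mathbb P(\zeta_m>z)\le2e^{-z^2/2}$. Hence $\mathbb Ee^{\zeta_m^2/4}\le3$.

On the block $I_m$, write $V^2=\sum v_i^2$ and $D^2=\sum\nabla_i^2$. We have $w_i=2v_i^2+2v_i\nabla_i$ and $w_{i+1}-w_i=2v_{i+1}(\nabla_i+\nabla_{i+1})$. Summation by parts and Cauchy–Schwarz give
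$$\begin{aligned}
N^{1/6}\Big|\sum_{i\in I_m}(b_i-a_i)w_i\Big|
&\le \zeta_m\sqrt{\ell/h}\,\Big(\frac1\ell\sum_{i\in I_m}|w_i|+2\sum_{i,i+1\in I_m}|w_{i+1}-w_i|\Big)\\
&\le \zeta_m\big(2\delta^{-1/2}V^2+10\,\delta^{1/2}VD/h\big)\\
&\le c_1h^{-2}D^2+(\delta^{-2}+C\delta\zeta_m^2)V^2 .
\end{aligned}$$
Since $ih\ge m\delta$ on $I_m$, it follows that
$$\xi_0\le\max_{m\ge0}\big(\delta^{-2}+C\delta\zeta_m^2-c_1m\delta\big).$$
Given $t$, for large $N$ we can choose $\ell$ so that $1/8\le Ct\delta\le1/4$. Then
$$\mathbb Ee^{t\xi_0}\le3e^{t/\delta^2}\sum_{m\ge0}e^{-tc_1m\delta},$$
which is bounded in $N$.

*Min–max.* By (3), $N^{1/6}(J(v)-\rho)\le\xi_0-c_1Q(v)$ for unit vectors $v$. Let $1\le n<N$, and now take $\ell=\lceil(N/n)^{1/3}\rceil$, so that $n^{-1/3}\le\delta\le2n^{-1/3}$.

Suppose that $v$ vanishes at the first point of each of $I_0,\dots,I_{n-1}$. Then $V^2\le\ell^2D^2$ on these blocks, and $ih\ge n\delta$ on the others. Thus $Q(v)\ge\frac14n^{2/3}|v|^2$ on a subspace of codimension at most $n$. By the min–max principle, the $j$th eigenvalue $\sigma_j$ of $J$ satisfies
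$$N^{1/6}(\sigma_j-\rho)\le\xi_0-\tfrac14c_1(j-1)^{2/3},\qquad 1\le j\le N.$$
Finally, $x_j=2L\log(\sigma_j/\rho)\le(2L/\rho)(\sigma_j-\rho)$, and $N^{1/6}\le2L/\rho\le2N^{1/6}$. With $c_0=c_1/8$ we get $\xi\le2(\xi_0)_++c_1/4$. ∎

We will use the following immediate implication, valid for $y\ge0$ and $s\in[L/2,2L]$:
$$x_j(A)\le y-c_0j^{2/3}\ \text{ for all }j\quad\Longrightarrow\quad\operatorname{Tr}(AA^*/\rho^2)^s\le Ce^{2y}.\tag{4}$$
Together with Lemma 4, it proves $\mathbb Ef(G_\beta)\le C$.

## 4. A Gaussian matrix plus a fixed matrix

For a real $N\times p$ matrix $Y$, let $F(Y)=\mathbb Ef(G+Y)$, where the expectation is over $G$. For each integer $d\ge1$, we measure the size of $Y$ by
$$\kappa_d(Y)=\theta_d\|Y\|^2+\frac{L}{dNp}\|Y\|_F^2,\qquad \theta_d=\min\Big\{\frac1{\sqrt{Np}},\ \frac L{dp}\Big\}.$$
For orientation, $\|Y\|^2\approx\sqrt{Np}$ is the threshold at which $Y$ creates an outlier, as in the transition of [1]. Below it, one expects $Y$ to shift the top $x_j$ by about $L\|Y\|_F^2/(Np)$. We need only a crude upper bound of this kind.

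**Lemma 5.** *There is an absolute $\varepsilon\in(0,1]$ such that, for all $d\ge1$, $\kappa_d(Y)\le\varepsilon$ implies $F(Y)\le C^d$.*

*Proof.* A product of $k$ nonnegative numbers is at most the sum of their $k$th powers. So it suffices to bound
$$H(Y)=\mathbb Eg(G+Y),\qquad g(A)=\big(\operatorname{Tr}(AA^T/\rho^2)^s\big)^k,$$
for integers $s\in[L/2,2L]$. The function $g$ is a power of a Schatten norm. Hence $H$ is convex, and it is invariant under left and right multiplication by orthogonal matrices.

*Step 1: randomise $Y$.* We use the polar decomposition argument of Marcus and Pisier [17]. Let $\Gamma$ be $n\times n$ and put $|\Gamma|=(\Gamma^T\Gamma)^{1/2}$. By invariance, $\mathbb E|\Gamma|=m_nI$ for a scalar $m_n$. Hölder's inequality gives
$$n^6=(\mathbb E\operatorname{Tr}|\Gamma|^2)^3\le(\mathbb E\operatorname{Tr}|\Gamma|)^2\,\mathbb E\operatorname{Tr}|\Gamma|^4=(nm_n)^2\,n^2(2n+1),$$
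so $m_n^2\ge n/3$. Jensen's inequality and the invariance of $H$ give
$$H(Y)\le\mathbb EH(|\Gamma|Y/m_N)=\mathbb EH(\Gamma Y/m_N).\tag{5}$$
In the same way, $H(Y)\le\mathbb EH(Y\Gamma/m_p)$ with $\Gamma$ of size $p\times p$. The columns of $G+Y\Gamma/m_p$ are independent centred Gaussian vectors with covariance $I+YY^T/m_p^2$. Also, $g(\Sigma^{1/2}G)$ increases with $\Sigma$, because the eigenvalues of $G^T\Sigma G$ do. Therefore
$$H(Y)\le\mathbb Eg\big((I+3YY^T/p)^{1/2}G\big).\tag{6}$$

If $\|Y\|^2\le dp/L$, then (6) gives $H(Y)\le(1+3d/L)^{sk}\,\mathbb Eg(G)\le C^d$, and we are done. Otherwise the hypothesis gives
$$\|Y\|^2\le\varepsilon\sqrt{Np},\qquad\|Y\|_F^2\le\varepsilon dNp/L.\tag{7}$$
Apply (5), and then apply (6) to $\Gamma Y/m_N$. This yields
$$H(Y)\le\mathbb Eg\big((I+\Theta)^{1/2}G\big),\qquad\Theta=\frac9{Np}\,\Gamma YY^T\Gamma^T.\tag{8}$$

*Step 2: dominate $\Theta$ by a diagonal matrix.* Let
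$$\Lambda_u=L^{-1}\operatorname{diag}\big(u+c_0j^{2/3}\big)_{j\le N},\qquad\omega=\min\{u\ge d:\Theta\preceq\Lambda_u\}.$$
Fix $u\ge d$ and put $A=\Lambda_u^{-1/2}$. Then $\omega>u$ exactly when $\|A\Gamma Y\|>\sqrt{Np}/3$. Using (1),
$$\|A\|^2\le L/u,\qquad\|A\|_F^2\le3LN^{1/3}/c_0\le6\sqrt{Np}/c_0 .$$
By (7), for a small enough absolute $\varepsilon$,
$$\|A\|_F\|Y\|+\|A\|\|Y\|_F\le\frac{\sqrt{Np}}6,\qquad\|A\|^2\|Y\|^2\le\frac{Np}{72\,uN^{1/3}}.$$
Now (2), with $z=\sqrt{Np}/6$, gives $\mathbb P(\omega>u)\le e^{-uN^{1/3}}$. Hence $\mathbb Ee^{2k\omega}\le2e^{2kd}$ once $N^{1/3}\ge4k$.

*Step 3: compare eigenvalues.* The matrix $\Theta$ is independent of $G$, and its law is invariant under orthogonal conjugation. In (8) we may therefore replace $GG^T$ by
$$\Delta=\rho^2\operatorname{diag}\big(e^{x_j(G)/L}\big).$$
The matrix $(I+\Theta)^{1/2}\Delta(I+\Theta)^{1/2}$ has the same eigenvalues as $\Delta^{1/2}(I+\Theta)\Delta^{1/2}$. Since $I+\Theta\preceq I+\Lambda_\omega\preceq e^{\Lambda_\omega}$,
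$$\Delta^{1/2}(I+\Theta)\Delta^{1/2}\preceq\Delta e^{\Lambda_\omega}\preceq\rho^2\operatorname{diag}\big(e^{(\xi+\omega-c_0j^{2/3})/L}\big).$$
By (4), independence and Lemma 4, $H(Y)\le C\,\mathbb Ee^{2k\xi}\,\mathbb Ee^{2k\omega}\le C^d$. ∎

The function $F$ is an even polynomial in the entries of $Y$. Write $F=\sum_{d\ge0}F_d$, with $F_d$ homogeneous of degree $2d$. Scaling turns Lemma 5 into a bound that is small for small $Y$.

**Corollary 6.** *For every real $Y$ and every $d\ge1$, we have $0\le F_d(Y)\le(C\kappa_d(Y))^d$.*

*Proof.* On real matrices, $f$ is a polynomial with nonnegative coefficients. Gaussian moments are nonnegative, so $F$ and each $F_d$ have nonnegative coefficients too. Each $F_d$ inherits the orthogonal invariance of $F$. Replacing $Y$ by the rectangular diagonal matrix of its singular values shows that $F_d(Y)\ge0$ for all $d\ge0$.

For $Y\ne0$, take $t^2=\varepsilon/\kappa_d(Y)$. Lemma 5 gives $t^{2d}F_d(Y)\le F(tY)\le C^d$. ∎

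## 5. The comparison

We need a rough bound on the norm of a sparse matrix. Its proof is the compression argument of [2].

**Lemma 7.** *Let $1\le N\le p$ and $0<q\le1$. Let $Z$ be an $N\times p$ matrix with independent entries, each standard Gaussian with probability $q$ and zero otherwise. For every integer $r\ge1$,*
$$\mathbb E\|Z\|^{2r}\le N\big(C(qp+r)\big)^r,\qquad\mathbb E\|Z\|_F^{2r}\le\big(C(qNp+r)\big)^r.$$

*Proof.* Let $\Gamma$ be $n\times n$, with $n=\lceil qp\rceil+r$. Expand $\mathbb E\operatorname{Tr}(ZZ^T)^r$ and $\mathbb E\operatorname{Tr}(\Gamma\Gamma^T)^r$. Group together the terms that differ only by relabelling rows and columns.

A group that uses $u\le r$ rows and $v\le r$ columns involves $m\ge u+v-1$ distinct entries, by connectedness. Its contributions to the two expectations are $(N)_u(p)_v\,q^mw$ and $(n)_u(n)_v\,w$, with the same $w\ge0$. Here $(n)_u$ is the falling factorial. We have
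$$(N)_u(p)_v\,q^m\le N(qp)^{u+v-1}\le\frac Nn\,(n)_u(n)_v .$$
So $\mathbb E\|Z\|^{2r}\le\frac Nn\mathbb E\operatorname{Tr}(\Gamma\Gamma^T)^r\le N\,\mathbb E\|\Gamma\|^{2r}$, and (F3) gives the first bound. The second is the first applied to a $1\times Np$ matrix. ∎

### Proof of Proposition 3

*Step 1: isolate the non-Gaussian terms.* Let $e$ range over the positions $(i,j)$. For real $A$, expanding the traces gives
$$f(A)=\sum_{\mathbf n}c_{\mathbf n}\prod_eA_e^{n_e},$$
where we list only terms with $c_{\mathbf n}>0$. Each has $\sum_en_e=2\sum_is_i\le4kL$. For complex $A$ the expansion is the same, except that some factors in each term are conjugated.

By (A1), a term with some $n_e=1$ has mean zero, and a term with all $n_e\le2$ has the same mean for $X$ and $G_\beta$. By (S), a term with some odd $n_e$ has mean zero.

Call $e$ *heavy* if $n_e\ge3$. Each remaining $\mathbf n$ has $\sum_{e\text{ heavy}}n_e=2d$ for an integer $2\le d\le2kL$. Let $\mathcal N_d$ be the set of those with a given $d$. By (A2), $\mathbb E|X_e|^n\le(Cn)^{n/2}$, and the same holds for $G_\beta$. Thus
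$$|\mathbb Ef(X)-\mathbb Ef(G_\beta)|\le\sum_{2\le d\le2kL}C^dW_d,\qquad W_d=\sum_{\mathbf n\in\mathcal N_d}c_{\mathbf n}\prod_{e\text{ heavy}}n_e^{n_e/2}.\tag{9}$$

*Step 2: dominate them.* Fix $d$. Suppose that a real random matrix $Y$ has nonnegative mixed moments and satisfies
$$\mathbb E\prod_{e\text{ heavy}}Y_e^{n_e}\ge\prod_{e\text{ heavy}}(cn_e)^{n_e/2}\qquad\text{for all }\mathbf n\in\mathcal N_d.\tag{10}$$
Expand $\prod_e(G_e+Y_e)^{n_e}$, and select $Y_e^{n_e}$ at each heavy position and $G_e^2$ wherever $n_e=2$. After averaging over $G$, this contributes $c_{\mathbf n}\prod_{e\text{ heavy}}Y_e^{n_e}$ to $F_d(Y)$, for each $\mathbf n\in\mathcal N_d$. All other contributions to $F_d(Y)$ have nonnegative mean. By (10) and Corollary 6,
$$W_d\le C^d\,\mathbb EF_d(Y)\le\big(C\|\kappa_d(Y)\|_{L^d}\big)^d,\tag{11}$$
where $\|\cdot\|_{L^d}=(\mathbb E|\cdot|^d)^{1/d}$.

*Step 3: choose $Y$.* With $Z$ as in Lemma 7, take
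$$Y=\sqrt B\,Z,\qquad B=LN^{1/6}/d,\qquad q=B^{-2}.$$
Here $B\ge N^{1/6}/(2k)\ge1$. The entries of $Y$ are independent and symmetric. For even $n\ge4$,
$$\mathbb EY_e^n=B^{n/2-2}(n-1)!!\ge(cn)^{n/2},$$
so (10) holds.

Apply the first bound of Lemma 7 with $r=d\lceil\log N\rceil$, and the second with $r=d$. Using (1) and the definition of $\theta_d$,
$$\begin{aligned}
\|\kappa_d(Y)\|_{L^d}&\le C\theta_d\Big(\frac pB+Bd\log N\Big)+\frac{CL}{dNp}\Big(\frac{Np}B+Bd\Big)\\
&\le C\Big(\frac L{dB}+\frac{Bd\log N}{\sqrt{Np}}\Big)\le CN^{-1/6}\log N.
\end{aligned}\tag{12}$$
By (9), (11) and (12),
$$|\mathbb Ef(X)-\mathbb Ef(G_\beta)|\le\sum_{d\ge2}\big(CN^{-1/6}\log N\big)^d\le CN^{-1/3}\log^2N.\qquad∎$$

## 6. From traces to eigenvalues: proof of Theorem 1

This step follows Soshnikov [21]; we include the details. It uses only (F1), (F4), Lemma 4 and the relation $\mathbb Ef(X)-\mathbb Ef(G_\beta)\to0$, uniformly in the $s_i$.

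*Moments of linear statistics.* For $A=X$ or $G_\beta$, define a finite measure on $\mathbb R^k$ by
$$\nu_N^A=\mathbb E\sum_{j_1,\dots,j_k}e^{x_{j_1}+\dots+x_{j_k}}\,\delta_{(x_{j_1},\dots,x_{j_k})},\qquad x_j=x_j(A),$$
omitting any $x_j=-\infty$. Its Laplace transform at the point $(s_i/L-1)_{i\le k}$ is $\mathbb Ef(A)\le C$. These points form a grid of mesh $1/L$ in $[-\frac12,1]^k$. By convexity, the transforms are uniformly bounded on $[-\frac13,\frac13]^k$.

So every subsequence has a further subsequence along which both measures converge weakly, and both transforms converge uniformly on $[-\frac14,\frac14]^k$. By Proposition 3, the two limits have the same transform there, so they are equal.

Let $\phi\ge0$ be bounded and continuous, and vanish on a left half-line. Put $\Phi(A)=\sum_j\phi(x_j(A))$. Integrating the bounded continuous function $\prod_i\phi(y_i)e^{-y_i}$ against the two measures gives
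$$\mathbb E\Phi(X)^k-\mathbb E\Phi(G_\beta)^k\to0\qquad\text{for every }k.$$

*Laws of linear statistics.* By Lemma 4, $\Phi(G_\beta)\le C_\phi(1+\xi)^{3/2}$. Hence
$$\limsup_N\mathbb E\Phi(G_\beta)^k\le(C'_\phi k)^{3k/2},$$
with $C'_\phi$ independent of $k$. Thus $\Phi(X)$ and $\Phi(G_\beta)$ are tight. Along any subsequence on which both converge in law, the limits have the same moments, and they coincide by (F4).

Now take $K$ such statistics and put $\boldsymbol\Phi=(\Phi_1,\dots,\Phi_K)$. The last conclusion applies to every nonnegative linear combination of the $\Phi_i$. The laws of these combinations determine the joint Laplace transform. Therefore
$$\mathbb E\psi(\boldsymbol\Phi(X))-\mathbb E\psi(\boldsymbol\Phi(G_\beta))\to0\quad\text{for every bounded continuous }\psi.\tag{13}$$

*The largest eigenvalues.* Fix $u\in\mathbb R^K$ and $\delta>0$. Choose continuous $\phi_i$ with $\mathbf 1_{(u_i+\delta,\infty)}\le\phi_i\le\mathbf 1_{(u_i,\infty)}$, and let $\psi(z)=\prod_{i\le K}\min\{1,(i-z_i)_+\}$. If $x_i\le u_i$, then $\Phi_i\le i-1$. If $x_i>u_i+\delta$, then $\Phi_i\ge i$. So
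$$\mathbf 1\{x_i\le u_i\ \forall i\le K\}\le\psi(\boldsymbol\Phi)\le\mathbf 1\{x_i\le u_i+\delta\ \forall i\le K\}.\tag{14}$$

Since $x_i=L\log(1+\mu_i/L)$ and $L\to\infty$, the vector $(x_i)_{i\le K}$ converges in law if and only if $(\mu_i)_{i\le K}$ does, and the limits agree. By (F1), $(x_i(G_\beta))_{i\le K}$ converges to the Tracy–Widom law. Use (13) and (14), at $u$ and at $u-(\delta,\dots,\delta)$, and let $\delta\downarrow0$. The distribution function of $(x_i(X))_{i\le K}$ then has the same limit at every continuity point. This proves Theorem 1. ∎

## 7. Removing symmetry: proof of Theorem 2

Condition (S) was used only to discard terms with odd $n_e\ge3$. Keep these terms in $\mathcal N_d$. The sum of the heavy exponents is still even and at least four, so (9) holds. It remains to find a small perturbation that satisfies (10) for this larger set.

In a term of a product of traces, every row sum and every column sum of $\mathbf n$ is even. So if $m$ positions have odd exponent, they lie in at most $m/2$ rows and at most $m/2$ columns. This suggests a perturbation supported on a random submatrix.

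Keep $B$ and $Y$ from Section 5, and put
$$\alpha=\min\{1,\sqrt{p/N}\,B^{-3/2}\},\qquad\alpha'=\frac{B^{-3}}{\alpha}=\max\{B^{-3},\sqrt{N/p}\,B^{-3/2}\}.$$
Both lie in $(0,1]$, and $N\alpha\le p\alpha'$.

Let $\eta$ be the sum of a standard Gaussian and an independent variable equal to $2$ or $-1$ with probabilities $1/3$ and $2/3$. The second summand has mean zero, nonnegative moments, and third moment $2$. So $\eta$ is centred and sub-Gaussian, its moments are nonnegative, and $\mathbb E\eta^n\ge(cn)^{n/2}$ for odd $n\ge3$. Define
$$Y'_{ij}=\sqrt B\,u_iv_j\eta_{ij},$$
where $u_i\sim\mathrm{Bernoulli}(\alpha)$, $v_j\sim\mathrm{Bernoulli}(\alpha')$ and $\eta_{ij}\sim\eta$ are independent of each other and of $Y$.

*Domination.* All mixed moments of $Y'$ are nonnegative. If $\mathbf n\in\mathcal N_d$ has $m$ odd exponents, each is at least three, so
$$\mathbb E\prod_{n_e\text{ odd}}(Y'_e)^{n_e}\ge(\alpha\alpha')^{m/2}B^{3m/2}\prod_{n_e\text{ odd}}\mathbb E\eta^{n_e}\ge\prod_{n_e\text{ odd}}(cn_e)^{n_e/2}.$$
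Selecting $Y$ at the even heavy positions and $Y'$ at the odd ones shows that $Y+Y'$ satisfies (10).

*Size.* Let $U=\sum u_i$ and $V=\sum v_j$. Given $u$ and $v$, the nonzero part of $Y'/\sqrt B$ is a $U\times V$ matrix of independent copies of $\eta$. By the standard net bound [23, Theorem 4.4.5], its norm exceeds $C(\sqrt U+\sqrt V+z)$ with probability at most $2e^{-z^2}$. A binomial variable with mean $a$ has $L^r$ norm at most $C(a+r)$, and $U\le N$. Hence
$$\big\|\,\|Y'\|^2\big\|_{L^{2d}}\le CB(p\alpha'+d),\qquad\|U\|_{L^{2d}}\le C\big(N\alpha+\min\{d,N\}\big).$$
We also have $\|Y'\|_F^2\le U\|Y'\|^2$, and (1) gives $L\min\{d,N\}/(dNp)\le2\theta_d$. By Cauchy–Schwarz,
$$\begin{aligned}
\|\kappa_d(Y')\|_{L^d}&\le C\Big(\theta_d+\frac{L\alpha}{dp}\Big)B(p\alpha'+d)\\
&\le C\Big(\frac L{dB^2}+\frac1{\sqrt B}+\frac{Bd}{\sqrt{Np}}+\frac L{\sqrt{NpB}}\Big)\le CN^{-1/12}.
\end{aligned}$$

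Finally, $\kappa_d(Y+Y')\le2\kappa_d(Y)+2\kappa_d(Y')$. Applying (11) to $Y+Y'$, and using (9) and (12), we get
$$|\mathbb Ef(X)-\mathbb Ef(G_\beta)|\le\sum_{d\ge2}(CN^{-1/12})^d\le CN^{-1/6}.$$
Section 6 now applies unchanged. ∎
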